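\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GR}{{\mathbb A}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\GC}{{\mathcal{GC}}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\UC}{\overline{\mathcal A}}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Infinitely many compatible generalized cluster structures]
{Infinitely many generalized cluster structures compatible with a Belavin--Drinfeld bracket}
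\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein proposed to classify regular cluster structures on a complex simple group in parallel with the Belavin--Drinfeld classification of Poisson brackets. We show that once generalized cluster structures are needed, the bracket can be very far from determining the structure. For $n\ge5$, the group $GL_n$ with the bracket defined by two opposite Cremmer--Gervais R-matrices carries infinitely many pairwise non-isomorphic regular complete generalized cluster structures compatible with this bracket, all with the same frozen variables. For $n\ge 4$, the same is true for the Poisson dual of every Belavin--Drinfeld bracket on $GL_n$ and for the Drinfeld double of the standard one.

The new structures are produced by an explicit transformation of a seed that changes three cluster variables and preserves the upper cluster algebra and all compatible brackets. It becomes a sequence of mutations after the generalized exchange polynomial is split into linear factors, but is not one before the splitting if this polynomial has degree at least four.
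\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cluster structure on a variety is usually found by exhibiting one seed. A Poisson bracket is a good guide to such a seed, since the variables in every extended cluster of a compatible structure have to be log-canonical~\cite{GSVb}. For a simple Lie group, the structure of Berenstein, Fomin and Zelevinsky~\cite{BFZ} is compatible in this sense with the standard Poisson--Lie bracket. Gekhtman, Shapiro and Vainshtein conjectured that every other class in the Belavin--Drinfeld (BD) list~\cite{BD} gives rise to a cluster structure as well, and suggested that regular cluster structures on the group admit a classification parallel to this list~\cite{GSVM,GSVMem}. The program thus has two sides. One has to build a regular complete structure for each bracket, and one has to find out to what extent the bracket determines it.

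Much is known about the first side. For aperiodic pairs of BD triples the structures were built in~\cite{GSVple,GSVuni} for $SL_n$, in~\cite{ES} for $Sp_{2n}$, and in~\cite{aper} for all Lie types. In other situations one needs generalized cluster structures in the sense of Chekhov and Shapiro~\cite{CS}. They have been constructed on the Drinfeld double of the standard Poisson--Lie group $GL_n$~\cite{GSVdouble}, on the Poisson duals of all BD brackets on $GL_n$~\cite{GV}, and on $GL_n$ itself for the non-aperiodic pair of opposite Cremmer--Gervais triples~\cite{GSVper}.

Far less is known about the second side. The closest result to ours is~\cite{GSVnewdouble}, where the double of $GL_4$ is shown to carry two distinct generalized cluster structures with the same bracket and the same frozen variables. Outside Lie theory, Zhou~\cite{Zh} found two inequivalent cluster structures on the cluster variety of the once-punctured torus. A related phenomenon appears in~\cite{ALL}, where a categorification of a generalized cluster algebra has real simple modules that cannot be reached by mutations. These examples leave room for the hope that the ambiguity is finite, or that it is explained by symmetries of the variety.

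In this paper we show that neither is the case. We prove that {\em in each of the three families of~{\rm\cite{GSVdouble,GV,GSVper}}, as soon as the generalized exchange relation has degree at least four, the same Poisson variety carries infinitely many regular complete generalized cluster structures, no two of which are related by a polynomial automorphism of the ambient space of matrices}. They all have the same frozen variables and the same exchange coefficients. This does not contradict the existence part of the conjecture, but it rules out a classification of compatible generalized cluster structures by BD data. The double is itself a Poisson--Lie group, so the phenomenon is not confined to Poisson homogeneous brackets.

The proof rests on an operation on seeds that we call the {\em switch}. It replaces the special cluster variable and two of its neighbors by expressions obtained from the generalized exchange polynomial evaluated at a $2\times2$ matrix. To see that the result is again a regular complete compatible seed, we adjoin the roots of this polynomial. The generalized structure then becomes a part of an ordinary one, in which the switch is a sequence of mutations. To tell the resulting structures apart, we attach to each switch a function on cluster variables that is nonnegative on the old structure and nonpositive on the new one.

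Several ingredients have precedents. Splitting exchange polynomials into binomials is familiar from~\cite{GHK,Mou}. The three-step mutation sequence used below is the smallest classical instance of the cluster realization of Baxter operators for the Toda chain~\cite{SS}. Folding was used to produce a second cluster structure in~\cite{Zh}, and restriction to a subquiver as an obstruction to reachability goes back to~\cite{Mu}.

Our method does not decide whether the compatible structure is unique for aperiodic pairs, or when the generalized exchange relation has degree two or three. We also do not claim to list all compatible structures.

The paper is organized as follows. Section~\ref{sec:prelim} contains the definitions, the main result, Theorem~\ref{thm:main}, and the three statements into which its proof is divided. In Section~\ref{sec:cover} we build the ordinary cluster structure that covers a generalized one. The switch is constructed in Section~\ref{sec:switch}, and the separating function is studied in Section~\ref{sec:sign}. The proof is completed in Section~\ref{sec:final}.

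\section{Preliminaries and Main Result}\label{sec:prelim}

\subsection{Generalized cluster structures and compatible Poisson brackets}\label{sec:gcs}
We use the definitions of~\cite{GSVdouble,GSVper} in the case of one special vertex, rewritten in terms of $y$-variables.

A {\em seed\/} $\Sigma$ in a field $\FF$ consists of a quiver, an extended cluster that freely generates $\FF$ over $\C$, and a string. The cluster variables are $x_k$, $k\in I$. One mutable vertex $o\in I$ is {\em special\/} and has multiplicity $N\ge2$, and the others have multiplicity one. The frozen variables are $c_1,\dots,c_{N-1}$, which are attached to isolated vertices, and $x_j$, $j\in J$. We denote by $E$ the group of Laurent monomials in $x_j$, $j\in J$, and call two functions {\em associate\/} if their ratio lies in $\C^\times E$. The string $(p_0,\dots,p_N)$ satisfies $p_0=p_N=1$ and, for a suitable numbering of the isolated vertices, $p_r\in Ec_r$ for $0<r<N$.

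Let $q_{kj}$ be the number of arrows from $k$ to $j$ minus the number of arrows from $j$ to $k$. Put
\begin{equation}\label{eq:y}
y_k=\prod_{j\in I\cup J}x_j^{q_{kj}}\quad (k\in I\setminus o),\qquad
m_r=p_r\prod_{j\in I}x_j^{rq_{oj}}\prod_{j\in J}x_j^{\lfloor rq_{oj}/N\rfloor},\qquad y_o=m_N.
\end{equation}
Write $y_k=\prod_j x_j^{\beta_{kj}}$ for all $k\in I$, and let $M_k$ be the denominator of this Laurent monomial. The exchange relations are
\begin{equation}\label{eq:exch}
x_kx_k'=M_kZ_k,\qquad Z_k=1+y_k\quad(k\ne o),\qquad Z_o=\sum_{r=0}^N m_r.
\end{equation}
The mutation $\mu_k$ changes the matrix $\beta=(\beta_{kj})$ by the usual rule, and $\mu_o$ reverses the string. Consequently, $\mu_k$ acts by
\begin{equation}\label{eq:ymut}
\begin{gathered}
y_k'=y_k^{-1},\qquad y_j'=y_j\,y_k^{[\beta_{jk}]_+}Z_k^{-\beta_{jk}}\quad (j\ne k),\\
m_r'=m_r\bigl(y_k^{[q_{ok}]_+}Z_k^{-q_{ok}}\bigr)^r\quad (k\ne o),\qquad
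m_r'=m_{N-r}/m_N\quad (k=o),
\end{gathered}
\end{equation}
where $[t]_+=\max(t,0)$. The seeds obtained from $\Sigma$ by mutations form the {\em generalized cluster structure\/} $\GC(\Sigma)$. If $Z_k=1+y_k$ for all $k$, we speak of an {\em ordinary\/} seed and an ordinary cluster structure. A seed has {\em full rank\/} if its $y$-variables are multiplicatively independent.

Let $R=\C[c_1,\dots,c_{N-1}][x_j^{\pm1}: j\in J]$, and let $\LL(\Sigma)$ be the ring of Laurent polynomials over $R$ in the cluster variables of $\Sigma$. The intersection of these rings over all seeds of $\GC(\Sigma)$ is denoted $\UU(\Sigma)$. The {\em ground ring\/} $\GR\subseteq R$ is obtained from the polynomial ring in the frozen variables by inverting some of the $x_j$, and it must contain all $p_r$. The same intersection with $R$ replaced by $\GR$ is the {\em upper cluster algebra\/} $\UC(\Sigma)$. If $\FF=\C(V)$, the structure is {\em regular\/} when all its cluster variables lie in $\OO(V)$, and {\em complete\/} when $\UC(\Sigma)=\OO(V)$. It is {\em compatible\/} with a Poisson bracket on $\FF$ if
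\[
\omega(f,g)=\{f,g\}/(fg)
\]
is a constant for any two variables $f,g$ of the same extended cluster.

\subsection{Results on ordinary cluster structures}\label{sec:facts}
We need the following facts about an ordinary skew-symmetrizable cluster structure of full rank, with the frozen variables inverted.

\begin{enumerate}
\item[(F1)] All cluster variables belong to the upper cluster algebra, and the latter is the intersection of the Laurent polynomial rings of any one seed and of the seeds adjacent to it~\cite{BFZ}.
\item[(F2)] Suppose that a bracket is log-canonical in one extended cluster, and that $\omega(x_j,y_k)=0$ for every mutable $k$ and every variable $x_j\ne x_k$ of this extended cluster. Then the bracket is compatible with the structure~\cite[Ch.~4]{GSVb}.
\item[(F3)] Up to a monomial in frozen variables, each cluster variable equals $\prod_{k\in I}x_k^{g_k}$ times a polynomial with constant term~$1$ in the initial $y$-variables; $(g_k)$ is its {\em $g$-vector}. Each $y$-variable equals a ratio of such polynomials times $\prod_k y_k^{n_k}$, where the integers $n_k$ are not all zero and are either all nonnegative or all nonpositive~\cite{FZ4,GHKK}.
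\item[(F4)] Let $I'\subset I$. For each cluster variable, there is a seed obtained from the initial one by mutations in $I'$, and a monomial with nonnegative exponents in its variables at the vertices of $I'$, such that the $g$-vectors of the variable and of the monomial have the same $I'$-components~\cite{CL}.
\item[(F5)] In the skew-symmetric case, distinct cluster monomials in mutable variables are linearly independent over the ring of Laurent polynomials in frozen variables~\cite{CKLP}.
\end{enumerate}

\subsection{Main result}\label{sec:main}
We consider three families of Poisson varieties $V$:
\begin{enumerate}
\item[(a)] $GL_n$ with the Poisson homogeneous bracket defined by the Cremmer--Gervais triple and its $w_0$-conjugate~\cite{GSVper}; here $N=n-1$;
\item[(b)] $GL_n$ with the bracket $\{\cdot,\cdot\}^\dag_r$ dual to the Poisson--Lie bracket of an R-matrix $r$ from an arbitrary BD class~\cite{GV}; here $N=n$;
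\item[(c)] the Drinfeld double $GL_n\times GL_n$ of the standard Poisson--Lie group $GL_n$~\cite{GSVdouble}; here $N=n$.
\end{enumerate}
In each case, the cited paper constructs a regular complete generalized cluster structure of full rank on $V$ that is compatible with the bracket and has the form described in Section~\ref{sec:gcs}. Its variables and exchange relations are homogeneous in the matrix entries, and the determinants are among the $x_j$, $j\in J$. Apart from these facts, we use only the arrows between seven vertices of the quiver, which are recalled in Section~\ref{sec:kite}.

Let $\MM\supset V$ be the affine space $\Mat_n$ in cases (a) and (b), and $\Mat_n\times\Mat_n$ in case (c). Two structures on $V$ with the same frozen variables are called {\em isomorphic\/} if some automorphism of the algebra $\C[\MM]$ preserves $\C^\times E$ and takes the extended clusters of the first structure to those of the second one, up to associates. The automorphism is not required to be linear or Poisson.

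\begin{theorem}\label{thm:main}
Let $N\ge4$, that is, $n\ge5$ in case {\rm(a)} and $n\ge4$ in cases {\rm(b)} and {\rm(c)}. Then $V$ carries infinitely many pairwise non-isomorphic regular complete generalized cluster structures compatible with its Poisson bracket. They have the same frozen variables, ground ring and exchange coefficients, and no two of them share a cluster.
\end{theorem}

\subsection{Outline of the proof}\label{sec:outline}
Let $\Sigma$ be a seed of full rank. The proof consists of four steps.

1. A {\em triangle\/} in $\Sigma$ is a full subquiver on mutable vertices $a,b,o$ of the form
\[
o\to a\Rightarrow b\to o,
\]
where $\Rightarrow$ is a double arrow. Arrows between these vertices and the rest of the quiver are arbitrary. We write $f\doteq g$ if $f/g$ is a Laurent monomial in the variables outside the triangle. Put
\begin{equation}\label{eq:FGH}
\begin{gathered}
\pi=y_ay_b,\qquad \tau=1+y_b+y_ay_b,\qquad
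S=\begin{pmatrix}0&1\\-\pi&\tau\end{pmatrix},\\
\begin{pmatrix}F\\ G\end{pmatrix}=\sum_{r=0}^Nm_rS^r\begin{pmatrix}1\\1\end{pmatrix},\qquad
H=\det\Bigl(\sum_{r=0}^Nm_rS^r\Bigr).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:switch}
Let $\Sigma$ contain a triangle. There is a seed $\Sigma^\sharp$ of full rank in $\FF$, with a triangle at the same vertices and with the reversed string, that has the following properties.

{\rm(i)} The variables outside the triangle are those of $\Sigma$, and
\begin{gather*}
x_a^\sharp\doteq\frac{x_aG}{x_o},\qquad x_b^\sharp\doteq\frac{x_bF}{x_o},\qquad x_o^\sharp\doteq\frac H{x_o},\\
y_a^\sharp=\frac{y_aF^2}H,\qquad y_b^\sharp=\frac{y_bH}{G^2},\qquad
m_r^\sharp=\Bigl(\frac G{\pi F}\Bigr)^r\frac{m_{N-r}}{m_N}.
\end{gather*}
For any other mutable vertex $j$, the ratio $y_j^\sharp/y_j$ is a rational function of $y_a$, $y_b$, $m_1,\dots,m_N$.

{\rm(ii)} $\UC(\Sigma^\sharp)=\UC(\Sigma)$, and this ring contains all cluster variables of $\GC(\Sigma^\sharp)$.

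{\rm(iii)} Every bracket compatible with $\GC(\Sigma)$ is compatible with $\GC(\Sigma^\sharp)$.
\end{theorem}

We call $\Sigma^\sharp$ the {\em switch\/} of $\Sigma$.

2. Assign real weights to the variables of $\Sigma$ so that
\begin{equation}\label{eq:wt}
\begin{gathered}
\wt y_a=\wt y_b=\wt m_1=\dots=\wt m_N=0,\\
\text{$\wt y_j$, $j\in I\setminus\{a,b,o\}$, are positive and linearly independent over $\Q$.}
\end{gathered}
\end{equation}
This is possible because the monomials involved are multiplicatively independent. Let $\low h$ be the sum of the terms of least weight in a Laurent polynomial $h$, and extend $\low$ multiplicatively to $\FF^\times$. Further, give $x_a,x_b,x_o$ the degrees $1,1,2$, and give all other variables degree~$0$. We call this the {\em triangle grading}. If $\low h$ is homogeneous for this grading, we denote its degree by $\ell(h)$.

\begin{theorem}\label{thm:sign}
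Let $N\ge4$. Then $\ell(z)$ is defined and nonnegative for every cluster variable $z$ of $\GC(\Sigma)$, and is defined and nonpositive for every cluster variable $z$ of $\GC(\Sigma^\sharp)$.
\end{theorem}

Since $\ell(x_a)=1$, the switch is not a composition of mutations.

3. A {\em kite\/} is a full subquiver on seven mutable vertices $a,b,o,1,2,3,4$ whose arrows are those of a triangle together with
\begin{equation}\label{eq:kite}
1\to2\to3\to4,\qquad 1\to4,\qquad b\to2,\qquad 3\to b.
\end{equation}
Mutations at $1,2,3,4$ do not change the triangle, but they do change the result of the switch.

\begin{theorem}\label{thm:kite}
Let $N\ge4$ and let $\Sigma$ contain a kite. Let $\Sigma_k$, $k\ge0$, be the result of the first $3k$ mutations in the periodic sequence $1,2,3,4,1,2,\dots$. Then for $k<l$ the structure $\GC(\Sigma_l^\sharp)$ has a cluster variable that is not associate to any cluster variable of $\GC(\Sigma_k^\sharp)$.
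\end{theorem}

By Theorems~\ref{thm:switch} and~\ref{thm:kite}, one regular complete compatible structure of full rank with a kite and $N\ge 4$ gives infinitely many, on any Poisson variety. This applies, for example, to the versions of the families (a)--(c) for $SL_n$.

4. We find a kite in each of the three families, and show that an isomorphism class contains only finitely many of the structures $\GC(\Sigma_k^\sharp)$.

\section{The splitting cover}\label{sec:cover}

\subsection{Construction}
Fix a seed $\Sigma$ of full rank. Write $m_r=\gamma_rw^r$ with $w=\prod_{j\in I}x_j^{q_{oj}}$, so that $\gamma_N\in E$ and $\gamma_r\in Ec_r$ for $0<r<N$. Put
\[
\widetilde R=\C[x_j^{\pm1}: j\in J][\lambda_1,\dots,\lambda_N]/(\lambda_1\cdots\lambda_N-\gamma_N).
\]
This is the ring of Laurent polynomials in $x_j$, $j\in J$, and $\lambda_1,\dots,\lambda_{N-1}$. Let $\widetilde E$ be its group of Laurent monomials. The symmetric group $S_N$ permutes the $\lambda_i$. The equations $\gamma_r=e_r(\lambda_1,\dots,\lambda_N)$, where $e_r$ is the elementary symmetric polynomial, identify $R$ with $\widetilde R^{S_N}$. Moreover, $\widetilde E^{S_N}=E$.

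Replace the vertex $o$ by $N$ vertices $o_1,\dots,o_N$. Let $\widetilde\FF$ be the field of rational functions over $\widetilde R$ in $x_k$, $k\in I\setminus o$, and $x_{o_1},\dots,x_{o_N}$. We embed $\FF$ into $\widetilde\FF$ via $x_o=x_{o_1}\cdots x_{o_N}$. The group $S_N$ permutes the $\lambda_i$ and the $x_{o_i}$ simultaneously, and the torus $T=\{t\in(\C^\times)^N: t_1\cdots t_N=1\}$ rescales the $x_{o_i}$. Both groups fix $\FF$ pointwise.

Let $\wS$ be the ordinary seed in $\widetilde\FF$ with these cluster variables, with frozen variables $x_j$, $j\in J$, and $\lambda_1,\dots,\lambda_{N-1}$, and with $y$-variables
\[
y_k\quad\text{at $k\in I\setminus o$},\qquad\quad \eta_i=\lambda_iw\quad\text{at $o_i$}.
\]
Its mutable part is skew-symmetric: it is the quiver of $\Sigma$ with $o$ replaced by $N$ copies. It also has full rank. Indeed, in a multiplicative relation between its $y$-variables all $\eta_i$ must have the same exponent, and $\eta_1\cdots\eta_N=y_o$. Denote by $\widetilde\CC$ the ordinary cluster structure of $\wS$, by $\widetilde\LL(\wS')$ the Laurent polynomial ring over $\widetilde R$ of a seed $\wS'$, and by $\widetilde\UU$ the upper cluster algebra over $\widetilde R$.

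Let $\Sigma'$ be a generalized seed whose variables lie in $\FF$ and whose frozen variables are those of $\Sigma$. We say that $\Sigma'$ is {\em covered\/} by a seed $\wS'$ of $\widetilde\CC$ if the cluster variables $\tilde x'_k$ and the $y$-variables $\tilde y'_k$, $\eta'_i$ of the latter can be labeled so that
\begin{enumerate}
\item[(C1)] $x'_k\in\widetilde E\,\tilde x'_k$ for $k\ne o$, and $x'_o\in\widetilde E\,\tilde x'_{o_1}\cdots\tilde x'_{o_N}$;
\item[(C2)] $y'_k=\tilde y'_k$ for $k\ne o$, and $m'_r=e_r(\eta'_1,\dots,\eta'_N)$;
\item[(C3)] all ratios $\eta'_i/\eta'_j$ lie in $\widetilde E$, and $T$ acts on $\tilde x'_{o_i}$ by the character $t_i^{\epsilon}$, where $\epsilon=\pm1$ does not depend on $i$.
\end{enumerate}
Clearly, $\Sigma$ is covered by $\wS$.

\begin{lemma}\label{lem:cover}
If $\Sigma'$ is covered by $\wS'$, then $\mu_k\Sigma'$ is covered by $\mu_k\wS'$ for $k\ne o$, and $\mu_o\Sigma'$ is covered by $\mu_{o_1}\cdots\mu_{o_N}\wS'$.
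\end{lemma}

\begin{proof}
By (C3), the vertices $o_i$ have the same arrows to and from each mutable vertex. In particular, they are not joined to each other. For $k\ne o$, the two exchange relations at $k$ agree up to $\widetilde E$ by (C1) and (C2). The mutation multiplies every $\eta'_i$ by the same factor, and by~\eqref{eq:ymut} it multiplies $m'_r$ by the $r$th power of this factor. The other $y$-variables change in the same way in both seeds.

For $k=o$ we have $Z'_o=\prod_i(1+\eta'_i)$ and $y'_o=\prod_i\eta'_i$. Hence the product of the exchange relations at the $o_i$ is the exchange relation at $o$, up to $\widetilde E$, and the $y$-variables at the other vertices again change in the same way. Finally, each $\eta'_i$ is inverted, which takes $e_r$ to $e_{N-r}/e_N$, and $\epsilon$ changes sign.
\end{proof}

\subsection{Upper cluster algebras}

\begin{proposition}\label{prop:upper}
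If $\Sigma'$ is covered, then $\UU(\Sigma')=\widetilde\UU\cap\FF=\UU(\Sigma)$, and this ring contains all cluster variables of $\GC(\Sigma')$. In particular, the extended cluster of $\Sigma'$ generates $\FF$.
\end{proposition}

\begin{proof}
Let $\wS'$ cover $\Sigma'$, and let $h\in\widetilde\LL(\wS')\cap\FF$. Since $h$ is $T$-invariant, (C1) and (C3) show that it is a Laurent polynomial over $\widetilde R$ in the cluster variables of $\Sigma'$. These variables and $h$ are $S_N$-invariant, so the coefficients lie in $R$. Thus $\widetilde\LL(\wS')\cap\FF=\LL(\Sigma')$. By Lemma~\ref{lem:cover}, this applies to all seeds of $\GC(\Sigma')$, and hence $\widetilde\UU\cap\FF\subseteq\UU(\Sigma')$.

Conversely, let $h\in\UU(\Sigma')$. Then $h$ lies in $\widetilde\LL(\wS')$ and in $\widetilde\LL(\mu_k\wS')$ for $k\in I\setminus o$. Expand $h=\sum_sh_s(x'_o)^s$, where the $h_s$ do not depend on $x'_o$. Since $h\in\LL(\mu_o\Sigma')$, the coefficient $h_{-s}$ for $s>0$ is divisible by $(Z'_o)^s$, and hence by $(1+\eta'_i)^s$. Therefore $h\in\widetilde\LL(\mu_{o_i}\wS')$ for each $i$, and $h\in\widetilde\UU$ by (F1).

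The same equality holds for $\Sigma$, which is covered. The claim about cluster variables follows from (C1) and (F1).
\end{proof}

To pass from $R$ to the ground ring we use valuations. A valuation on a field $K(x_1,\dots,x_m)$ is {\em monomial\/} in $x_1,\dots,x_m$ if the value of every polynomial over $K$ is the least of the values of its terms. This property survives the substitution $x'_k=P/x_k$, where $P\ne0$ is a polynomial in the other variables, as is seen from the identity $\sum h_s(x'_k)^s=\sum h_sP^sx_k^{-s}$. Thus
\begin{equation}\label{eq:monomial}
\text{\em a valuation that is monomial in one cluster is monomial in all of them.}
\end{equation}
This holds for both generalized and ordinary structures, with $K$ the field generated by the frozen variables. For $j\in J$, let $v_j$ be the order of vanishing in $x_j$ of an element of $\FF$ written in the extended cluster of $\Sigma$.

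\begin{proposition}\label{prop:ground}
Let $\Sigma'$ be a covered seed whose string lies in $\GR$. Suppose that $v_j(x'_k)=0$ for all $j\in J$ and $k\in I$. Then $\UC(\Sigma')=\UC(\Sigma)$, and this ring contains all cluster variables of $\GC(\Sigma')$.
\end{proposition}

\begin{proof}
Extend $v_j$ from the fraction field of $R$ to that of $\widetilde R$ in an arbitrary way. Then extend it to $\widetilde\FF$ as the monomial valuation that vanishes on the cluster variables of $\wS$. The result restricts to $v_j$ on $\FF$. By~\eqref{eq:monomial} and (C1), $v_j$ is monomial in every cluster of $\GC(\Sigma')$.

Let $x_j$ be non-invertible in $\GR$. Every exchange polynomial $M_kZ_k$ is then a polynomial in $x_j$, and its first or last term does not contain $x_j$. By induction, $v_j$ vanishes on all cluster variables of $\GC(\Sigma')$. Hence $v_j$ is the order of vanishing in $x_j$ in every extended cluster of this structure. It follows that $\UC(\Sigma')$ consists of those $h\in\UU(\Sigma')$ that satisfy $v_j(h)\ge0$ for all such $j$. The same description holds for $\Sigma$, and it remains to apply Proposition~\ref{prop:upper}.
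\end{proof}

\subsection{Compatibility}

\begin{proposition}\label{prop:poisson}
Suppose that $q_{oa}=1$ for some $a\in I$. If a bracket is compatible with $\GC(\Sigma)$, then the extended cluster of every covered seed is log-canonical.
\end{proposition}

\begin{proof}
Let $k\in I$, and let $x\ne x_k$ be a variable of $\Sigma$. Laurent monomials are eigenvectors of the derivation $x^{-1}\{x,\cdot\}$. By compatibility, so is $x_kx'_k=M_kZ_k$, and hence all terms of $Z_k$ have the eigenvalue zero. Denote by $\deg_kz$ the exponent of $x_k$ in a Laurent monomial $z$. We obtain constants $\kappa_k$ and $\kappa_{o,r}$ such that
\[
\omega(z,y_k)=\kappa_k\deg_kz\quad(k\ne o),\qquad \omega(z,m_r)=\kappa_{o,r}\deg_oz.
\]
The equality $\omega(y_a,m_r)=-\omega(m_r,y_a)$ gives $\kappa_{o,r}=r\kappa_a$. Therefore, all $m_r^N/y_o^r$ are Casimirs.

The bracket extends uniquely to the finite extension $\FF(\lambda)=\FF(\lambda_1,\dots,\lambda_N)$. The elements $\eta_i/y_o^{1/N}$ are the roots of a polynomial with coefficients $\pm m_r/y_o^{r/N}$. Hence $\eta_i^N/y_o=\lambda_i^N/\gamma_N$ is algebraic over the field of Casimirs, and so is a Casimir itself. Consequently, $\omega$ is a constant skew-symmetric form on the lattice of $T$-invariant Laurent monomials of $\wS$. For every mutable vertex $k$ of $\wS$ and every $z$ in this lattice,
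\begin{equation}\label{eq:compat}
\omega(z,\tilde y_k)=\kappa_k\deg_kz,
\end{equation}
where $\tilde y_{o_i}=\eta_i$ and $\kappa_{o_i}=\kappa_a$.

This lattice contains all $\tilde y_k$ and has a complement generated by $x_{o_1},\dots,x_{o_{N-1}}$. Since the $\tilde y_k$ are independent, we can extend $\omega$ to a skew-symmetric form on all Laurent monomials of $\wS$ so that~\eqref{eq:compat} still holds. This defines a log-canonical bracket on $\widetilde\FF$ that extends the one on $\FF(\lambda)$. By (F2), it is compatible with $\widetilde\CC$.

By (C1), the cluster variables of a covered seed, the $x_j$ for $j\in J$, and the $\lambda_i$ form a log-canonical family. The ratios $\lambda_i/\lambda_j$ are Casimirs of $\FF(\lambda)$, so $\gamma_r=e_r(\lambda)$ is $\lambda_1^r$ times a Casimir. Hence the family remains log-canonical after the $c_r$ are added.
\end{proof}

\section{The switch: the proof of Theorem~\ref{thm:switch}}\label{sec:switch}

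\subsection{An elementary move}
The seed $\wS$ contains the full subquiver
\begin{equation}\label{eq:face}
a\Rightarrow b,\qquad b\to o_i\to a\quad (1\le i\le N).
\end{equation}
In this section, $\doteq$ means equality up to a Laurent monomial in the variables of $\wS$ outside this subquiver.

\begin{lemma}\label{lem:move}
Consider an ordinary seed that contains~\eqref{eq:face}, with $y$-variables $A$, $B$, $\eta_i$ at $a$, $b$, $o_i$. Fix $l$ and put
\[
\eta=\eta_l,\qquad f=1+\eta,\qquad g=1+\eta+\eta B,\qquad h=1+(1+B+AB)\eta+AB\eta^2.
\]
Mutate at $o_l$, $b$, $a$, in this order, and then rename these three vertices $b$, $a$, $o_l$, respectively. The new seed again contains~\eqref{eq:face}, and
\begin{gather*}
x_a^{\rm new}\doteq\frac{x_ag}{x_{o_l}},\qquad x_b^{\rm new}\doteq\frac{x_bf}{x_{o_l}},\qquad x_{o_l}^{\rm new}\doteq\frac h{x_{o_l}},\\
A^{\rm new}=\frac{Af^2}h,\qquad B^{\rm new}=\frac{Bh}{g^2},\qquad
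\eta_l^{\rm new}=\frac g{AB\eta f},\qquad \eta_i^{\rm new}=\frac{\eta_ig}f\quad(i\ne l).
\end{gather*}
\end{lemma}

\begin{proof}
We use the old names of the vertices, and $i$ stands for any index other than $l$. The arrows after the three mutations are
\[
\begin{array}{ll}
\mu_{o_l}:& a\to o_l\to b,\quad a\to b,\quad b\to o_i\to a;\\
\mu_b:& b\to a\to o_l,\quad b\to o_l,\quad o_l\to o_i\to b;\\
\mu_a:& b\Rightarrow o_l,\quad o_l\to a\to b,\quad o_l\to o_i\to b.
\end{array}
\]
By~\eqref{eq:ymut}, the $y$-variables are
\[
\begin{array}{l|cccc}
&a&b&o_l&o_i\\ \hline
\mu_{o_l}& Af& B\eta/f&1/\eta&\eta_i\\
\mu_b& AB\eta f/g& f/(B\eta)&B/g&\eta_ig/f\\
\mu_a& g/(AB\eta f)&Af^2/h&Bh/g^2&\eta_ig/f
\end{array}
\]
Here we used that the factors $Z_k$ at the three steps are $f$, $1+B\eta/f=g/f$, and $1+AB\eta f/g=h/g$. The new cluster variables are therefore
\[
x'_{o_l}\doteq\frac{x_bf}{x_{o_l}},\qquad
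x'_b\doteq\frac{x_ax'_{o_l}}{x_b}\cdot\frac gf\doteq\frac{x_ag}{x_{o_l}},\qquad
x'_a\doteq\frac{x'_b}{x_a}\cdot\frac hg\doteq\frac h{x_{o_l}}.\qedhere
\]
\end{proof}

\subsection{Composition of the moves}
We apply to $\wS$ the moves of Lemma~\ref{lem:move} for $l=1,\dots,N$ in turn. Below, $y_a$, $y_b$, $\eta_i$ refer to $\wS$, and $\pi$, $\tau$, $S$ are given by~\eqref{eq:FGH}. Put
\begin{gather*}
h_i=\det(1+\eta_iS)=1+\tau\eta_i+\pi\eta_i^2,\qquad H_l=h_1\cdots h_l,\\
u_l=\begin{pmatrix}F_l\\ G_l\end{pmatrix}=\prod_{i\le l}(1+\eta_iS)\begin{pmatrix}1\\1\end{pmatrix}.
\end{gather*}
The matrices $1+\eta_iS$ commute with $S$, so $\det(u_l,Su_l)=H_l\det(u_0,Su_0)$. In other words,
\begin{equation}\label{eq:quad}
\tau F_lG_l-\pi F_l^2-G_l^2=y_bH_l.
\end{equation}

\begin{lemma}\label{lem:compose}
After the first $l$ moves, the cluster variables at $a$, $b$, and $o_i$ for $i\le l$ are, up to $\doteq$,
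\[
\frac{x_aG_l}{x_{o_1}\cdots x_{o_l}},\qquad\frac{x_bF_l}{x_{o_1}\cdots x_{o_l}},\qquad\frac{h_i}{x_{o_i}}.
\]
The $y$-variables at $a$, at $b$, at $o_i$ for $i\le l$, and at $o_i$ for $i>l$ are
\[
\frac{y_aF_l^2}{H_l},\qquad\frac{y_bH_l}{G_l^2},\qquad\frac{G_l}{\pi\eta_iF_l},\qquad\frac{\eta_iG_l}{F_l}.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $l=0$. Suppose that it holds for $l$, and let $A$, $B$, $\eta$ be the current $y$-variables at $a$, $b$, $o_{l+1}$. Then $AB=\pi F_l^2/G_l^2$, and $1+B+AB=\tau F_l/G_l$ by~\eqref{eq:quad}. The quantities in Lemma~\ref{lem:move} are thus
\[
f=1+\eta_{l+1}\frac{G_l}{F_l}=\frac{F_{l+1}}{F_l},\qquad
g=1+\eta_{l+1}\Bigl(\tau-\pi\frac{F_l}{G_l}\Bigr)=\frac{G_{l+1}}{G_l},\qquad h=h_{l+1}.
\]
Substituting them into that lemma gives the claim for $l+1$.
\end{proof}

Let $\wS^\sharp$ be the seed obtained after all $N$ moves. Since $\prod_i(1+\eta_iS)=\sum_rm_rS^r$, we have $F_N=F$, $G_N=G$, and $H_N=H$. So, although the intermediate seeds are not symmetric in the $\lambda_i$, the last one is expressed through symmetric functions.

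\subsection{Descent to a generalized seed}
By Lemma~\ref{lem:compose}, the variables of $\wS^\sharp$ at $a$ and $b$, and the product of its variables at the $o_i$, become elements of $\FF$ after multiplication by suitable elements of $\widetilde E$. We denote these elements of $\FF$ by $x_a^\sharp$, $x_b^\sharp$, $x_o^\sharp$. They are defined up to $E$, and we normalize them by requiring that all $v_j$, $j\in J$, vanish on them. Together with the variables of $\Sigma$ outside the triangle they form the extended cluster of $\Sigma^\sharp$. It remains to check that the $y$-variables of $\wS^\sharp$ come from a quiver and a string via~\eqref{eq:y} and (C2).

The $y$-variable of $\wS^\sharp$ at $o_i$ is
\[
\eta_i^\sharp=\lambda_i^{-1}w^\sharp,\qquad w^\sharp=\frac G{\pi wF}\in\FF.
\]
Hence (C3) holds with $\epsilon=-1$, and all $o_i$ have the same arrows to and from each mutable vertex. Therefore $w^\sharp$, and the $y$-variable $y_j^\sharp$ at each vertex $j\in I\setminus o$, have the form $ue$, where $u$ is a Laurent monomial in the cluster variables of $\Sigma^\sharp$ and $e\in\widetilde E$. We claim that in all cases $e$ is $S_N$-invariant, and so lies in $E$. For $w^\sharp$, $y_a^\sharp$, and $y_b^\sharp$ this is clear, since they belong to $\FF$.

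Let $j$ be a mutable vertex outside the triangle, and let $\nu$ be the order of vanishing in $x_j$ in the extended cluster of $\wS$. This valuation is $S_N$-invariant. We never mutate at $j$, and one of the two terms in each exchange relation does not contain $x_j$. By~\eqref{eq:monomial}, $\nu$ vanishes on all cluster variables that appear along our $3N$ mutations. Hence, before a mutation at $k$, the current $y$-variable $y_k$ satisfies $\nu(y_k)=q_{kj}$, where $q$ refers to the current quiver. This mutation multiplies $y_j$ by $(1+y_k)^{q_{kj}}$ if $q_{kj}\ge0$, and by $(1+y_k^{-1})^{q_{kj}}$ if $q_{kj}<0$. In both cases the factor has residue~$1$ with respect to $\nu$. So $y_j^\sharp/y_j$ has residue~$1$, and for $\sigma\in S_N$ the same is true for
\[
\frac{\sigma(y_j^\sharp/y_j)}{y_j^\sharp/y_j}=\frac{\sigma(e)}e.
\]
The right hand side does not depend on $x_j$, and hence $\sigma(e)=e$, as claimed.

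The ratio $y_j^\sharp/y_j$ is a rational function of $y_a$, $y_b$ and the $\eta_i$, and we have just shown that it is symmetric in the $\eta_i$. It is therefore a rational function of $y_a$, $y_b$ and the $m_r$. Finally, put
\[
m_r^\sharp=e_r(\eta^\sharp_1,\dots,\eta^\sharp_N)=\frac{\gamma_{N-r}}{\gamma_N}(w^\sharp)^r
=p_{N-r}\,(w^\sharp)^r\prod_{j\in J}x_j^{\lfloor-rq_{oj}/N\rfloor}.
\]
This has the form~\eqref{eq:y} for the reversed string. Indeed, if $n_j$ is the exponent of the $j$th variable of $\Sigma^\sharp$ in $w^\sharp$, we take $q_{oj}^\sharp=n_j$ for $j\in I$ and $q_{oj}^\sharp=Nn_j-q_{oj}$ for $j\in J$. The remaining $q^\sharp_{kj}$ are read off from the $y_k^\sharp$. On mutable vertices these numbers are skew-symmetric, because the same is true in $\wS^\sharp$.

We have obtained a seed $\Sigma^\sharp$ that is covered by $\wS^\sharp$ and satisfies (i). It has full rank since $\wS^\sharp$ does. Part (ii) is Proposition~\ref{prop:ground}, and part (iii) follows from Lemma~\ref{lem:cover} and Proposition~\ref{prop:poisson}. \qed

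\section{The separating function: the proof of Theorem~\ref{thm:sign}}\label{sec:sign}

Let $\CC_0$ be the ordinary skew-symmetrizable cluster structure with the same initial variables and the same matrix $\beta$ as $\Sigma$. It is obtained by dropping the terms $m_1,\dots,m_{N-1}$ from the exchange relation at $o$.

\subsection{Mutations in the triangle}
The assumption $N\ge4$ is used only in the following lemma.

\begin{lemma}\label{lem:markov}
Let $N\ge4$. In every seed of $\CC_0$ obtained by mutations at $a,b,o$ only, the variables at these three vertices are homogeneous of positive degree in the triangle grading.
\end{lemma}

\begin{proof}
We show by induction that in such a seed the three vertices form an oriented cycle with $k>0$ arrows between $a$ and $b$, $l>0$ arrows between $b$ and $o$, and $m>0$ arrows between $o$ and $a$, that the variables at $a,b,o$ have degrees $l,m,k$, and that
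\[
k^2+N(l^2+m^2)-Nklm=4.
\]
Initially, $(k,l,m)=(2,1,1)$.

Both terms of the exchange relation at $a$ have degree $km$. Mutation at $a$ therefore replaces $l$ by $l'=km-l$, both as a degree and as the number of arrows in the reversed cycle. The number $l'$ is the second root of the above equation in $l$, so $Nll'=k^2+Nm^2-4>0$. Mutation at $b$ is similar. Both terms of the exchange relation at $o$ have degree $Nlm$, and mutation at $o$ replaces $k$ by the second root $k'=Nlm-k$. Here $kk'=N(l^2+m^2)-4>0$.
\end{proof}

\subsection{The first inequality}
Let $z$ be a cluster variable of $\GC(\Sigma)$. By~\eqref{eq:exch} and~\eqref{eq:ymut}, $z$ is a Laurent monomial times a rational function of the initial $y_k$ and $m_r$. Hence the exponent vectors of any two terms in the Laurent expansion of $z$ differ by a rational linear combination of the exponent vectors of the $y_k$ and $m_r$. If the two terms have equal weights, then by~\eqref{eq:wt} this combination involves only $y_a$, $y_b$ and the $m_r$. These monomials have degree zero in the triangle grading. So $\low z$ is homogeneous, and $\ell(z)$ is defined.

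Choose a second weight $\wt_1$ such that $\wt_1y_k>0$ for all $k\in I$ and $\wt_1m_r=\frac rN\wt_1y_o$ for all $r$. Put $\wt'=\wt+\varepsilon\wt_1$. For a small $\varepsilon>0$, the terms of $z$ of least weight $\wt'$ are among the terms of $\low z$. We use $\wt'$ also for the corresponding valuation on $\FF$. By~\eqref{eq:ymut}, the relations
\begin{equation}\label{eq:linear}
\wt'm_r=\frac rN\wt'y_o
\end{equation}
hold in all seeds of $\GC(\Sigma)$.

We claim that along any sequence of mutations, the lowest parts with respect to $\wt'$ of the cluster variables and of the $y$-variables are the same in $\GC(\Sigma)$ and in $\CC_0$ (cf.~\cite{Na}). Indeed, by (F3), every $y$-variable of $\CC_0$ has nonzero weight $\wt'$. If the claim holds in some seed, then by~\eqref{eq:linear} the lowest part of $Z_k$ is, in both structures, equal to $1$ if $\wt'y_k>0$ and to the lowest part of $y_k$ if $\wt'y_k<0$. The claim for the adjacent seed follows from~\eqref{eq:exch} and~\eqref{eq:ymut}.

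Let $(g_k)$ be the $g$-vector of the variable of $\CC_0$ that corresponds to $z$. By the claim and (F3), $\low z$ contains a term equal to $\prod_k x_k^{g_k}$ up to frozen variables. Hence
\[
\ell(z)=g_a+g_b+2g_o.
\]
By (F4) with $I'=\{a,b,o\}$, this number is the degree of a monomial with nonnegative exponents in three variables as in Lemma~\ref{lem:markov}. Therefore $\ell(z)\ge0$.

\subsection{The second inequality}
The functions $F$, $G$, $H$ are polynomials in $y_a$, $y_b$ and the $m_r$, so they are homogeneous of weight zero and of degree zero. By Theorem~\ref{thm:switch}(i), all variables of $\Sigma^\sharp$ are homogeneous with respect to $\wt$. Thus $\low$ is the same operation whether it is computed in the variables of $\Sigma$ or of $\Sigma^\sharp$. By the same theorem, $y_a^\sharp$, $y_b^\sharp$ and the $m_r^\sharp$ have weight zero, and $\wt y_j^\sharp=\wt y_j$ for the other mutable vertices. So~\eqref{eq:wt} holds for $\Sigma^\sharp$ as well.

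On the other hand, $x_a^\sharp$, $x_b^\sharp$, $x_o^\sharp$ have degrees $-1,-1,-2$. The triangle grading of $\Sigma^\sharp$ is therefore opposite to that of $\Sigma$, and the function $\ell$ attached to $\Sigma^\sharp$ is opposite to the one attached to $\Sigma$. It remains to apply the first inequality to $\Sigma^\sharp$. \qed

\begin{remark}
For $N\le3$ the triangle is mutation equivalent to an acyclic quiver, and Lemma~\ref{lem:markov} fails. For $N\ge4$, the inequality $g_a+g_b+2g_o\ge0$ shows in addition that the matrix $\beta$ has no reddening sequence.
\end{remark}

\section{Proof of Theorems~\ref{thm:kite} and~\ref{thm:main}}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:kite}}
Let $z_1,\dots,z_4$ be the variables at the vertices $1,\dots,4$ of the kite. The $i$th mutation replaces $z_i$ by a new variable $z_{i+4}$, and we rename the vertex accordingly. Let $s$ be the element of $\{i,i+1,i+2\}$ congruent to $2$ modulo~$3$. Before the $i$th mutation, the arrows among the seven vertices are those of the triangle and
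\[
i\to i+1\to i+2\to i+3,\qquad i\to i+3,\qquad b\to s,\qquad s+1\to b.
\]
Indeed, if $s\ne i$, then $i$ is a source of this subquiver and the mutation only reverses two arrows. If $s=i$, it also reverses $b\to i$, cancels $i+1\to b$, and creates $b\to i+3$. In particular, every $\Sigma_k$ contains a kite, and $\Sigma_l$ is obtained from $\Sigma_k$ in the same way as $\Sigma_{l-k}$ from $\Sigma_0=\Sigma$. So we may assume that $k=0$.

Let $Y_i$ be the $y$-variable at the vertex $i$ just before the $i$th mutation. The exchange relation is $z_iz_{i+4}=M_i+M_iY_i$. Up to variables outside the kite, which have degree zero, we have $M_iY_i=z_{i+1}z_{i+3}$, while $M_i=x_b$ if $s=i$ and $M_i=1$ otherwise.

To find out which of the two terms has the lower weight, put $t_i=-\wt(\low Y_i)$. The $i$th mutation inverts $Y_i$ and multiplies the $y$-variables at $i+1$ and $i+3$ by $1+Y_i$. Hence $t_1,\dots,t_4$ are negative by~\eqref{eq:wt}, and
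\[
t_{i+4}=-t_i+[t_{i+1}]_++[t_{i+3}]_+
\]
as long as the numbers involved are nonzero. This gives
\[
t_5=-t_1,\qquad t_6=t_5-t_2,\qquad t_7=t_6-t_3,\qquad t_8=t_7+t_5-t_4,
\]
so that $0<t_5<t_6<t_7<t_8$. By induction, $t_{i+4}-t_{i+3}=t_{i+1}-t_i>0$ for $i\ge5$. Thus the term of lower weight is $M_i$ for $i\le4$ and $M_iY_i$ for $i\ge5$. Consequently,
\begin{gather*}
\ell(z_5)=0,\qquad\ell(z_6)=1,\qquad\ell(z_7)=\ell(z_8)=0,\\
\ell(z_{i+4})-\ell(z_{i+1})=\ell(z_{i+3})-\ell(z_i)\qquad (i\ge5).
\end{gather*}
It follows that $\ell(z_{i+3})=\ell(z_i)$ for $i\ge5$, and so $\ell(z_{3l+3})=1$ for all $l\ge1$.

The variable $z_{3l+3}$ belongs to $\Sigma_l$ and lies outside the triangle, so it belongs to $\Sigma_l^\sharp$. Associate functions have the same value of $\ell$. By Theorem~\ref{thm:sign}, no associate of $z_{3l+3}$ is a cluster variable of $\GC(\Sigma^\sharp)$. \qed

\subsection{The kite in the three families}\label{sec:kite}
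The quiver $Q_N^\dag$ for the dual of the Cremmer--Gervais bracket on $GL_N$ is described in~\cite{GSVper}, following~\cite{GV}. It contains mutable vertices $(k,l)$ with $k,l\ge1$ and $k+l\le N$, and $(1,1)$ is special. The arrows between these vertices are
\begin{gather*}
(k+1,l)\to(k,l+1),\qquad (k,l+1)\to(k,l),\qquad (k,l)\to(k+1,l)\quad(l\ge2),\\
(1,l)\to(l+1,1)\to(1,l+1).
\end{gather*}
The arrow $(2,1)\to(1,2)$ occurs twice in this list and is double. For $N\ge5$, the vertices $o,a,b,1,2,3,4$ of a kite are
\[
(1,1),\quad(2,1),\quad(1,2),\quad(3,2),\quad(3,1),\quad(1,3),\quad(2,3).
\]
For $N=4$ we replace $(3,2)$ and $(2,3)$ by the mutable vertices denoted $\langle4,2\rangle$ and $\langle3,2\rangle$ in~\cite{GSVper}. The arrows that join them to each other and to the other five vertices are $\langle4,2\rangle\to(3,1)$, $(1,3)\to\langle3,2\rangle$, and $\langle4,2\rangle\to\langle3,2\rangle$, as required by~\eqref{eq:kite}.

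The quiver in case (a) is built from $Q^\dag_{n-1}$ without changing the arrows between these seven vertices. In case (b), a change of the BD triple affects only the vertices $\langle j,j\rangle$ and the arrows incident to them~\cite{GV}. In case (c), the seed for the dual of the standard bracket is a subseed of a seed of the double~\cite{GSVdouble}. The choice of the overall orientation in these papers is immaterial, since reversing all arrows and the string does not change the exchange relations.

In all three cases we thus have a seed $\Sigma$ with a kite. By Theorem~\ref{thm:switch}, the structures $\GC_k=\GC(\Sigma_k^\sharp)$, $k\ge0$, are regular, complete, and compatible with the bracket. They have the same frozen variables, ground ring and exchange coefficients as $\GC(\Sigma)$.

\subsection{Final steps in the proof of Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:disjoint}
For $k\ne l$, no cluster of $\GC_k$ coincides up to associates with a cluster of $\GC_l$.
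\end{lemma}

\begin{proof}
By Proposition~\ref{prop:upper}, the ring $\UU=\UU(\Sigma_k^\sharp)$ does not depend on $k$. Take any seed $\Sigma'$ of one of the structures and a mutable vertex $i$. Let $L$ be the ring of Laurent polynomials over $R$ in the cluster variables $x'_j$, $j\ne i$. Consider the ideal of those $h\in L$ for which $h/x'_i$ lies in the ring generated by $\UU$ and $L$. It contains the exchange polynomial at $i$, because the mutated variable lies in $\UU$. It is generated by this polynomial, because $\UU\subset\LL(\mu_i\Sigma')$.

The exchange polynomial is not divisible by any cluster variable. So the cluster determines it, and hence determines the adjacent cluster, up to associates. By induction, two structures with a common cluster have the same cluster variables up to associates. This contradicts Theorem~\ref{thm:kite}.
\end{proof}

For a cluster variable $z$, let $\delta(z)$ be the least degree of a polynomial on $\MM$ that is associate to $z$.

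\begin{lemma}\label{lem:finite}
For each $d$, the structures $\GC_k$, $k\ge0$, have altogether only finitely many cluster variables $z$ with $\delta(z)\le d$, up to associates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, every $\Sigma_k$ is covered by a seed of the structure $\widetilde\CC$ built from $\Sigma$. The mutations that lead to $\Sigma_k$ are made at vertices not adjacent to $o$, so they change neither $w$ nor the $\gamma_r$. Hence the cover built from $\Sigma_k$ is the same structure $\widetilde\CC$, and all seeds of all $\GC_k$ are covered by its seeds.

By (C1), each of the variables in question is a cluster monomial of $\widetilde\CC$ times an element of $\widetilde E$. If two variables give the same cluster monomial, their ratio lies in $\widetilde E\cap\FF=E$. By (F5), polynomials that represent distinct classes of associate cluster variables are linearly independent. The space of polynomials of degree at most $d$ is finite-dimensional, and the lemma follows.
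\end{proof}

The variables of $\Sigma$ are homogeneous in the matrix entries, and its $y_k$ and $m_r$ have degree zero. These properties are preserved by mutations and, by Theorem~\ref{thm:switch}(i), by the switch. So all variables of all $\GC_k$ are homogeneous.

Let an automorphism $\sigma$ of $\C[\MM]$ give an isomorphism from $\GC_k$ to $\GC_l$. The variables of an extended cluster of $\GC_k$ are homogeneous both for the usual grading $\deg$ and for the grading $\deg\circ\,\sigma$. They generate $\C(\MM)$, so the two corresponding actions of $\C^\times$ commute. Hence $\MM$ has linear coordinates that are homogeneous for both gradings. The second grading is nonnegative, and its components of degrees $0$ and $1$ have dimensions $1$ and $\dim\MM$. So all these coordinates have degree~$1$ in it. Therefore, $\sigma$ preserves $\deg$, and with it the function $\delta$.

Fix $k$ and a cluster of $\GC_k$. Every $\GC_l$ isomorphic to $\GC_k$ has a cluster with the same values of $\delta$. By Lemma~\ref{lem:finite}, there are finitely many such clusters up to associates. By Lemma~\ref{lem:disjoint}, each of them occurs for at most one $l$. Thus each isomorphism class contains finitely many of the structures $\GC_l$, and the number of classes is infinite. \qed

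\begin{remark}
Suppose that $p_r=c_r$ and that the upper cluster algebra of $\Sigma$ over the polynomial ring in the frozen variables is $\C[\MM]$. By Theorem~\ref{thm:switch}(ii) for this ground ring, the same holds for every $\GC_k$. An isomorphism between the quivers of a seed of $\GC_k$ and a seed of $\GC_l$, respecting frozen vertices and multiplicities, then induces an isomorphism of the two structures. So in this situation the quivers of the $\GC_k$, taken with their frozen vertices, fall into infinitely many mutation classes.
\end{remark}

\begin{remark}
All structures built in this paper are covered by one ordinary cluster structure $\widetilde\CC$. It would be interesting to know whether the Poisson bracket determines this cover. By Theorem~\ref{thm:main}, it does not determine the generalized structure.
\end{remark}

\end{document}
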